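\documentclass[eqsecnum,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Direction and inversion of the Casimir force on a potential piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar field on $[0,L]\times\N$ with a piston described by a compactly supported potential. The zeta function formula for the Casimir force, known for smooth potentials, is extended to arbitrary finite measures. Under a positivity condition met by every non-negative potential, the force splits exactly into two one-plate terms. We use this splitting to prove that the force on an arbitrarily short interval of positions determines both the potential and the whole spectrum of $\N$, and we classify the configurations that share the same force. For barriers of any profile, all odd derivatives of the force are shown to be positive. Symmetric wells without non-positive modes are repelled by the nearer plate if their thickness is at most $L/2$, and this bound is sharp.
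\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}
Pistons hold a special place in the theory of the Casimir effect, because the divergent part of their vacuum energy does not depend on their position \cite{cav}. An ideal piston is drawn to the nearer plate whatever its cross section and whatever extra dimensions are present \cite{hjks,kf}. To describe a penetrable piston of finite thickness, Fucci, Kirsten and Morales \cite{fkm} considered the operator
\begin{equation}
P_a=-\frac{d^2}{dx^2}+V(x-a)
\end{equation}
on $[0,L]$, together with the Laplacian on a transverse manifold $\N$. For sufficiently smooth $V$ they expressed the determinant and the force $F(a)$ through the boundary value of the solution to an initial value problem. Their formula leaves open the sign of $F$, and it does not say how much of $V$ and $\N$ can be read off from $F$.

The sign is known for a delta potential \cite{mk}. For several narrow smooth profiles, Beauregard et al.\ \cite{bfkm} found numerically that barriers are attracted to the nearer plate and wells are repelled from it. General arguments give attraction between mirror images \cite{kk,bachas} and, with convergence questions set aside, exclude stable equilibria for positive potentials \cite{rke}. The inverse question has recently been approached by machine learning, for permittivity models with finitely many parameters \cite{if}; see also \cite{sm}. We know of no earlier uniqueness theorem for it.

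In this article we address both questions with no regularity assumption on $V$. The main result holds for all $V\ge0$, and for $V$ of any sign under the positivity condition (N) below. It states that two pistons experience the same force near one position if and only if their potentials have the same periodic extension and their transverse spectra coincide. The underlying observation is that moving the piston translates a periodic potential, so that classical ideas from the theory of Hill's equation \cite{mw,trub} apply.

In Section \ref{sec:2} we continue the difference of two zeta functions to the whole complex plane, and in Section \ref{sec:3} we obtain the determinant and the force from it. The splitting of the force is derived in Section \ref{sec:4}. Section \ref{sec:5} treats the direction of the force and Section \ref{sec:6} the inverse problem. The Conclusions collect the findings and indicate what remains open.

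\section{Relative zeta function of the piston}
\label{sec:2}
Let $M=[0,L]\times\N$ have dimension $D$. Here $\N$ is a point or a smooth compact connected Riemannian manifold, with a Dirichlet, Neumann or Robin condition if it has a boundary. The transverse eigenvalues $\eta_\ell^2$, which may include a mass term, are assumed non-negative. The lowest one is simple, so that $0\le\eta_1<\eta_2\le\cdots$.

The piston is a nonzero finite real measure $V$ supported in $[-\epsilon,\epsilon]$, where $0<\epsilon<L/2$. This covers integrable functions and delta potentials. For $a\in J=(\epsilon,L-\epsilon)$ we write $V_a$ for the translate of $V$ by $a$, and $d_1=a-\epsilon$, $d_2=L-a-\epsilon$ for the two gaps. The operator $P_a$ with Dirichlet plates is defined by the form
\[
q_a[X]=\int_0^L|X'|^2dx+\int|X|^2\,dV_a
\]
on $H^1_0(0,L)$. We call $a$ \emph{admissible} if $P_a+\eta_1^2>0$. In terms of the eigenvalues $\nu^2$ of $P_a$, the zeta function is then
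\[
\zeta(s,a)=\sum_{\ell,\nu}(\nu^2+\eta_\ell^2)^{-s},\qquad \Re s>D/2 .
\]
The WKB expansion used in \cite{fkm} to continue this series is not available for rough $V$. We therefore compare two positions from the start, in the spirit of relative trace formulas \cite{hsw}.

Let $u,v$ solve $\psi''=(V_a+k^2)\psi$ with $u(0)=v'(0)=0$ and $u'(0)=v(0)=1$; see \cite{br} for the basic theory of this equation with a measure. Iteration of the Volterra equations gives the usual estimates
\begin{equation}
\begin{aligned}
ku(x),\ v'(x)/k&=\sinh kx+O(|e^{kx}/k|),\\
u'(x),\ v(x)&=\cosh kx+O(|e^{kx}/k|),
\end{aligned}
\label{volt}
\end{equation}
for $\Re k\ge0$ and $|k|\ge1$, uniformly in $a$ and for bounded $x\ge0$. The transfer matrix
\[
T(k,a)=\begin{pmatrix}v(L)&u(L)\\ v'(L)&u'(L)\end{pmatrix},\qquad\det T=1,
\]
is entire of order $1/2$ in $k^2$. Its entry $U(k,a)=T_{12}$ is the boundary value called $u_{ik}(L)$ in \cite{fkm}. If $S(k)$ denotes the transfer matrix across the closed interval $[-\epsilon,\epsilon]$, then
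\begin{equation}
T=e^{d_2Q}\,S\,e^{d_1Q},\qquad Q=\begin{pmatrix}0&1\\k^2&0\end{pmatrix}.
\label{TS}
\end{equation}
With $C_j=\cosh kd_j$ and $Z_j=k^{-1}\sinh kd_j$ this gives
\begin{equation}
U=S_{11}Z_1C_2+S_{12}C_1C_2+S_{21}Z_1Z_2+S_{22}C_1Z_2 .
\label{US}
\end{equation}
Suppose that $d_1,d_2\ge\delta>0$. Applying (\ref{volt}) to $S$, we find for $\Re k\geq1$
\begin{equation}
2ke^{-kL}U(k,a)=A(k)+O(e^{-2\delta\Re k}),
\label{asym}
\end{equation}
where $A=\frac12e^{-2k\epsilon}(S_{11}+kS_{12}+S_{21}/k+S_{22})=1+O(1/k)$ does not depend on $a$. Each $a$-derivative of the remainder costs only a factor $O(|k|)$.

For admissible $a$ and $a_0$, the function
\[
w(z)=\ln\frac{U(\sqrt z,a)}{U(\sqrt z,a_0)}
\]
is analytic near $[\eta_1^2,\infty)$. By (\ref{asym}) and Cauchy's estimates, $w$ and all its derivatives in $z$ and $a$ are $O(e^{-\delta\sqrt z})$ on this half-line.

Hadamard's factorization gives $\partial_z\ln U(\sqrt z,a)=\sum_\nu(\nu^2+z)^{-1}$. Hence, for each $\ell$ and for $1/2<\Re s<1$, we have the familiar representation \cite{km,fkm}
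\[
\sum_\nu(\nu^2+\eta_\ell^2)^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty dt\;t^{-s}\,\partial_t\ln U\Big(\sqrt{\eta_\ell^2+t},a\Big).
\]
Subtract the same identity at $a_0$ and integrate by parts $p$ times. The resulting identity extends by analyticity to $1/2<\Re s<p+1$. If $p+1>D/2$ we may sum it over $\ell$ in the strip $D/2<\Re s<p+1$, obtaining
\begin{equation}
\zeta(s,a)-\zeta(s,a_0)=\frac{(-1)^p}{\Gamma(s)\Gamma(p+1-s)}\sum_\ell\int_0^\infty dt\;t^{p-s}\,w^{(p+1)}(\eta_\ell^2+t).
\label{rel}
\end{equation}
By the decay of $w$ and Weyl's law, the right side is holomorphic for all $\Re s<p+1$. Since $p$ is arbitrary, the difference is an entire function of $s$. For $\Re s<1$ the integrations by parts can be undone, so there (\ref{rel}) also holds with $p=0$.

\section{Functional determinants and Casimir force}
\label{sec:3}
Differentiating (\ref{rel}) at $s=0$ gives the ratio of the determinants on $M$,
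\begin{equation}
\frac{\det(a)}{\det(a_0)}=\prod_\ell\frac{U(\eta_\ell,a)}{U(\eta_\ell,a_0)} .
\label{det}
\end{equation}
The energy difference is half the value of (\ref{rel}) at $s=-1/2$. One integration by parts turns it into
\begin{equation}
E(a)-E(a_0)=\int\rho(dk)\,\ln\frac{U(k,a)}{U(k,a_0)},
\label{E}
\end{equation}
where
\begin{equation}
\rho(dk)=\varrho(k)\,dk,\qquad\varrho(k)=\frac1{2\pi}\sum_{\eta_\ell<k}\frac{k}{\sqrt{k^2-\eta_\ell^2}} .
\label{rho}
\end{equation}
At temperature $\tau>0$ the free energy is $\tau/2$ times the logarithm of the determinant on $M\times S^1$, the circle having length $1/\tau$. By (\ref{det}) it is again given by (\ref{E}), where now $\rho$ places a mass $\tau/2$ at each point $(\eta_\ell^2+4\pi^2\tau^2n^2)^{1/2}$, $n\in\mathbb Z$. Until Section \ref{sec:6}, $\rho$ stands for either measure.

From (\ref{TS}) we have $\partial_aT=TQ-QT$, and so $\partial_aU=T_{11}-T_{22}$. The bounds on $w$ allow us to differentiate (\ref{E}) under the integral any number of times. We have obtained the following.

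\medskip\noindent{\bf Result 1.} {\it For every finite measure $V$ and all admissible positions, $\zeta(s,a)-\zeta(s,a_0)$ is entire, and the force $F=-E'$ is}
\begin{equation}
F(a)=-\int\rho(dk)\,\partial_a\ln U(k,a)=\int\rho(dk)\,\frac{u'(L)-v(L)}{u(L)} .
\label{F}
\end{equation}

For smooth $V$ and $\tau=0$, the first expression is the force of \cite{fkm} after an integration by parts. With (\ref{US}) inserted, it is the scalar counterpart of the known formula for a slab in a cavity \cite{tomas,eb}. In that form the two gaps are coupled through a common denominator. Our next step is to separate them.

\section{Factorization of the boundary value}
\label{sec:4}
Fix $a_0\in J$ and assume that the field stays stable when the plates are made Neumann:
\begin{equation}
q_{a_0}[X]+\eta_1^2\int_0^L|X|^2dx>0\quad\text{for all }X\in H^1(0,L),\ X\neq0. \tag{N}
\end{equation}
This holds at every position if $V\ge0$. It also holds at every position if the negative part of $V$ has mass less than $\eta_1\tanh\eta_1L$, because of the Sobolev inequality
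\begin{equation}
k\tanh kL\,\sup|X|^2\le\int_0^L(|X'|^2+k^2|X|^2)\,dx .
\label{sob}
\end{equation}
Condition (N) implies positivity on periodic functions, and the periodic problem is invariant under translations. Since Dirichlet functions are periodic, every $a\in J$ is then admissible.

An entry of $T(k,a_0)$ vanishes only if $-k^2$ is an eigenvalue for one of the four choices of Dirichlet or Neumann conditions at the two ends. For $k\ge\eta_1$ this is excluded by (N). The entries are positive for large $k$ by (\ref{volt}), so they are positive for all $k\ge\eta_1$. It follows that $T_{11}T_{22}>1$ and $\operatorname{tr}T>2$, and $T$ has eigenvalues $e^{-\theta}$ and $e^{\theta}$ with $\theta>0$. The corresponding eigenvectors are $(1,-m_+)$ and $(1,m_-)$, where
\[
m_+=\frac{T_{11}-e^{-\theta}}{U},\qquad m_-=\frac{T_{22}-e^{-\theta}}{U}.
\]
These functions are analytic near $[\eta_1,\infty)$ and satisfy
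\begin{equation}
m_++m_-=\frac{2\sinh\theta}{U},\qquad m_+m_-=\frac{T_{21}}U .
\label{mm}
\end{equation}
Both are therefore positive, and for $k>0$ we obtain
\begin{equation}
r_\pm(k):=\frac{m_\pm-k}{m_\pm+k}\in(-1,1).
\label{r}
\end{equation}

To interpret these numbers, introduce the periodic potential
\begin{equation}
W=\sum_{j\in\mathbb Z}V_{a_0+jL},
\label{W}
\end{equation}
and continue $u,v$ to the real line as solutions of $\psi''=(W+k^2)\psi$. Then $\psi_\pm=v\mp m_\pm u$ are the Floquet solutions decaying at $\pm\infty$, and $r_\pm$ are, up to sign, the reflection coefficients of the two halves of $W$.

The $\psi_\pm$ are positive. Indeed, a zero at $x_0$ would recur at $x_0+L$ and give a Dirichlet eigenfunction on a full period with eigenvalue $-k^2$, contradicting periodic positivity. Integrating $[e^{-kx}(\psi_+'+k\psi_+)]'=e^{-kx}\psi_+W$ and its mirror image, we find
\begin{equation}
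m_\pm-k=\int_{\pm x>0}e^{-k|x|}\psi_\pm(x)\,W(dx).
\label{sign}
\end{equation}
Thus $r_\pm>0$ if $V\ge0$, and $r_\pm<0$ if $V\le0$.

We now move the piston by $b$. By (\ref{TS}), $T(k,a_0+b)=e^{-bQ}T(k,a_0)e^{bQ}$, so $\theta$ is unchanged and the eigenvectors are multiplied by $e^{-bQ}$. Since
\[
(1,\mp m_\pm)\propto(1,\mp k)-r_\pm\,(1,\pm k),\qquad Q\,(1,\pm k)=\pm k\,(1,\pm k),
\]
the only effect is the replacement $r_\pm\to r_\pm e^{\mp2kb}$. Inserting $m_\pm=k(1+r_\pm)/(1-r_\pm)$ in the first relation (\ref{mm}) gives
\begin{equation}
U(k,a_0+b)=\frac{\sinh\theta}{k(1-r_+r_-)}\,\big(1-r_+e^{-2kb}\big)\big(1-r_-e^{2kb}\big).
\label{fac}
\end{equation}
This follows first for small $b$, and then for all $b$ by analyticity. If $\eta_1=0$, the limit $k\to0$ reads $U(0,a_0+b)=U(0,a_0)(1+bm_+)(1-bm_-)$. As all positions are admissible, both $b$-dependent factors stay positive for $a_0+b\in J$.

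For large $k$, inequality (\ref{sob}) shows that the argument leading to (\ref{r}) applies at every position. Letting the piston approach either plate, we get for such $k$
\begin{equation}
|r_+|\le e^{-2k(a_0-\epsilon)},\qquad|r_-|\le e^{-2k(L-a_0-\epsilon)} .
\label{decay}
\end{equation}
The two factors in (\ref{fac}) can therefore be integrated separately in (\ref{F}).

\medskip\noindent{\bf Result 2.} {\it Under condition {\rm(N)}, for all $a_0+b\in J$,}
\begin{equation}
F(a_0+b)=f_-(-b)-f_+(b),\qquad f_\pm(b)=\int\rho(dk)\,\frac{2k\,r_\pm e^{-2kb}}{1-r_\pm e^{-2kb}} .
\label{split}
\end{equation}

At $k=0$ the integrand means its limit $(b+1/m_\pm)^{-1}$. Each term is the Lifshitz force between a single Dirichlet plate and a semi-infinite array of copies of the piston. For example, a delta potential of strength $g>0$ at $a_0=L/2$ has $r_\pm=r$ with $r+1/r=2\cosh kL+(4k/g)\sinh kL$. As $g\to\infty$ we get $r\to e^{-kL}$, and (\ref{split}) becomes the two-chamber formula for the ideal piston.

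We will also need $f_\pm$ as Laplace transforms. Choose $\delta>0$ so small that $a_0\pm\delta\in J$ and that the entries of $T(k,a_0+b)$ remain positive for $|b|\le\delta$ and $k\ge\eta_1$. This is possible by (\ref{volt}) and compactness, and it ensures $|r_\pm|e^{2k\delta}<1$ for $k>0$. The sum $\sum_{n\ge1}2k|r_\pm|^ne^{2nk\delta}$ is then continuous on $[\eta_1,\infty)$, including at $k=0$, and it decays exponentially by (\ref{decay}). So it is $\rho$-integrable, and expanding the geometric series gives
\begin{equation}
f_\pm(b)=\sum_{n\ge1}\int\rho(dk)\,2k\,r_\pm^ne^{-2nkb}=\int_{(0,\infty)}e^{-2\kappa b}\mu_\pm(d\kappa),\qquad|b|\le\delta .
\label{lap}
\end{equation}
Here $\mu_\pm$ is the sum over $n$ of the images of $2kr_\pm^n\rho(dk)$ under $k\mapsto\kappa=nk$, and $\int e^{2\kappa\delta}|\mu_\pm|(d\kappa)<\infty$. An atom of $\rho$ at $k=0$ is left out of the series. It adds to $\mu_\pm$ the absolutely continuous measure $2\rho(\{0\})e^{-2\kappa/m_\pm(0)}d\kappa$.

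\section{Direction of the force}
\label{sec:5}
Consider first a barrier, $V\ge0$. By (\ref{sign}) the measures $\mu_\pm$ are positive and nonzero. The expansion (\ref{lap}) then has positive terms and is valid on the whole range used in (\ref{split}). Hence $(-1)^nf_\pm^{(n)}>0$ for every $n\geq0$, and $F^{(n)}>0$ for every odd $n$.

For a well, $V\le0$, that satisfies (N), we have $r_\pm<0$. The functions $\ln(1+|r_\pm|e^{\mp2kb})$ have positive second derivative in $b$, so (\ref{E}) and (\ref{fac}) give $F'<0$.

Condition (N) fails for wells when $\eta_1=0$, as in the examples of \cite{bfkm}. For even wells we can do without it. Assume only that $P_a>0$, as in \cite{fkm}, and let $k\ge0$. Let $y_e$ and $y_o$ be the even and odd solutions for the potential $V$, normalized by $y_e(0)=y_o'(0)=1$. They are positive on $(0,\epsilon]$, since a zero would contradict $P_a>0$. Evaluating them just to the right of $\epsilon$, put $\alpha=y_e'/y_e$ and $\beta=y_o'/y_o$. Then
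\[
S_{12}=2y_ey_o>0,\qquad S_{11}=S_{22}=\tfrac12(\alpha+\beta)S_{12},\qquad S_{21}=\alpha\beta S_{12},
\]
and (\ref{US}) yields
\begin{equation}
F(a)=\int\rho(dk)\,\frac{S_{12}}{U}\,(k^2-\alpha\beta)\,\frac{\sinh k(L-2a)}{k}.
\label{even}
\end{equation}
The numbers $2\alpha$ and $2\beta$ are the minima of $\int_{-\epsilon}^\epsilon(X'^2+k^2X^2)dx+\int X^2dV$ over even, respectively odd, $X$ with $X(\epsilon)=1$. They therefore increase with $k$, and comparison with $V=0$ gives
\[
\alpha<k\tanh k\epsilon,\qquad\beta\le k\coth k\epsilon .
\]
If $\beta>0$ at $k=0$, it follows that $\alpha\beta<\beta k\tanh k\epsilon\le k^2$ for all $k$. Then $F(a)$ has the sign of $L-2a$.

We show that $\beta>0$ at $k=0$ whenever $2\epsilon\le L/2$. At $k=0$ both solutions are concave on $[0,\epsilon]$, so $y_e(\epsilon)\le1$ and $y_o(\epsilon)\le\epsilon$. The Wronskian gives $\beta-\alpha=1/(y_ey_o)\ge1/\epsilon$. Take the continuous function $X$ that equals $x$ in the left gap, equals $L-x$ in the right gap, and solves the equation in between. For this function
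\[
0<q_a[X]=d_1+d_2+\frac\alpha2(d_1+d_2)^2+\frac\beta2(d_1-d_2)^2 .
\]
If $\beta\le0$, then $\alpha\le-1/\epsilon$, and the right side is non-positive because $d_1+d_2=L-2\epsilon\ge2\epsilon$. This contradiction proves the claim.

The bound on the thickness cannot be improved. Let $2\epsilon>L/2$, so that $d=L/2-\epsilon<\epsilon$. Take $\eta_1=0$ and $V=-g\,\delta(x+\epsilon)-g\,\delta(x-\epsilon)$ with $1/\epsilon<g<1/d$. Then $\alpha=k\tanh k\epsilon-g$ and $\beta=k\coth k\epsilon-g$. With $C=\cosh kd$ and $Z=k^{-1}\sinh kd$ we have $U(k,L/2)=S_{12}(C+\alpha Z)(C+\beta Z)$. This is positive for all $k\ge0$ because $C/Z\ge1/d>g$, so $P_{L/2}>0$. From (\ref{even}),
\[
F'(L/2)=2\int\rho(dk)\,\frac{\alpha\beta-k^2}{(C+\alpha Z)(C+\beta Z)} .
\]
Let $g$ increase to $1/d$. At $k=0$ the numerator tends to $d^{-1}(d^{-1}-\epsilon^{-1})>0$ and $C+\beta Z$ tends to $d/\epsilon$, whereas $C+\alpha Z=1-gd+O(k^2)$. The contribution of a small fixed neighborhood of $k=0$ thus tends to $+\infty$, while the rest stays bounded. For $g$ near $1/d$ we get $F'(L/2)>0$, and a slightly displaced well is pulled toward the nearer plate.

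Finally, let $V$ change sign. Replace $V$ by $tV$. The estimates of Section \ref{sec:2} are uniform for small complex $t$, so $F$ is analytic in $t$. The first Volterra iterate gives
\[
F(a)=-t\int\phi(a+x)\,V(dx)+O(t^2),\qquad\phi(x)=\int\rho(dk)\,\frac{\sinh k(L-2x)}{\sinh kL}.
\]
The function $\phi$ is analytic on $(0,L)$, and it tends to $+\infty$ as $x\downarrow0$ because $\rho$ has infinite mass. For $a_1<\dots<a_n$ in $J$, the functions $\phi(a_j+x)$ are linearly independent on $(-\epsilon,\epsilon)$. Indeed, a linear relation continues analytically to $x\downarrow-a_1$, which forces its first coefficient to vanish, and the others follow in turn. Hence the $n$ numbers $\int\phi(a_j+x)V(x)dx$ take arbitrary values as $V$ ranges over $C_c^\infty(-\epsilon,\epsilon)$. Altogether we have shown the following.

\medskip\noindent{\bf Result 3.} {\it At zero and at positive temperature:
\begin{enumerate}
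\item If $V\ge0$, all odd derivatives of $F$ are positive on $J$. There is at most one equilibrium, and it is unstable. An even barrier is attracted to the nearer plate.
\item If $V\le0$ satisfies {\rm(N)}, then $F'<0$ on $J$. There is at most one equilibrium, and it is stable.
\item If $V\le0$ is even, $P_a>0$ and $2\epsilon\le L/2$, the piston is repelled by the nearer plate. For every larger thickness there are counterexamples.
\item Any pattern of signs of $F$ at finitely many positions is realized by a smooth potential of any given thickness. In particular, there can be arbitrarily many stable equilibria.
\end{enumerate}}

The inequality $F'>0$ in the first statement is the piston analogue of the instability theorem of \cite{rke}. The first and third statements prove the behavior observed in \cite{bfkm} for potentials of one sign.

\section{Recovery of the potential and the transverse spectrum}
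\label{sec:6}
Consider two configurations $(L,V,\N,a_0)$ and $(\tilde L,\tilde V,\tilde\N,\tilde a_0)$, both satisfying (N). Their lengths, thicknesses and dimensions may differ. Suppose that
\begin{equation}
F(a_0+b_j)=\tilde F(\tilde a_0+b_j)\quad\text{for some sequence }b_j\to0,\ b_j\ne0 .
\label{data}
\end{equation}
By (\ref{lap}) both sides extend holomorphically to a strip $|\Re b|<\delta$, so they agree on the imaginary axis. There $F(a_0+b)$ is the Fourier transform of a finite measure, which consists of $\mu_-$ on one half-line and the reflection of $-\mu_+$ on the other. Uniqueness of the Fourier transform gives
\begin{equation}
\mu_+=\tilde\mu_+ .
\label{mu}
\end{equation}
We will recover $m_+$ from $\mu_+$, and $W$ from $m_+$.

The second step is the Borg--Marchenko theorem. We include a proof for periodic measures, following the argument of Bennewitz \cite{ben}. Let $c=\sup_x\int e^{-|x-y|}|W|(dy)$ and $\Re k\ge k_0=\max(2,2c)$. The integral operator in
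\[
\psi(x)=e^{-kx}-\int_0^\infty\frac{e^{-k|x-y|}-e^{-k(x+y)}}{2k}\,\psi(y)\,W(dy)
\]
has norm at most $c/|k|\le1/2$ with respect to $\sup_{x\geq0} e^{(\Re k-1)x}|\psi(x)|$. The equation thus has a solution, holomorphic in $k$, with $|\psi(x)|\le2e^{-(\Re k-1)x}$. For large real $k$ this is the decaying solution $\psi_+$. By (\ref{sign}), $m_+(k)-k$ extends to a bounded holomorphic function on $\Re k>k_0$.

Now suppose that $m_+=\tilde m_+$ for large real $k$, and hence on a common half-plane $\Re k\ge k_0$. For fixed $x>0$, the function
\[
\tilde u(x)v(x)-u(x)\tilde v(x)
\]
is even and entire in $k$. It is $O(1/|k|)$ on the strip $|\Re k|\le k_0$ by (\ref{volt}). On the half-plane it equals $\tilde u\psi-u\tilde\psi$, which is also $O(1/|k|)$. By Liouville's theorem it vanishes. For large real $k$ we have $u=\psi_+\int_0^x\psi_+^{-2}>0$, and likewise $\tilde u>0$. Differentiating $v/u=\tilde v/\tilde u$ gives $u^{-2}=\tilde u^{-2}$, so $u=\tilde u$. Hence $W=u''/u-k^2=\tilde W$ on $(0,\infty)$. Two periodic measures that agree on a half-line agree everywhere, so
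\begin{equation}
m_+=\tilde m_+\quad\Longrightarrow\quad W=\tilde W .
\label{bm}
\end{equation}
The same argument with $\tilde W=0$ shows that $r_+$ is not identically zero. Being analytic, it has only isolated zeros on $(\eta_1,\infty)$.

We turn to the first step, beginning at zero temperature. By (\ref{rho}) and (\ref{lap}), $\mu_+(d\kappa)=2\kappa\,\sigma(\kappa)\,d\kappa$ with
\begin{equation}
\sigma(\kappa)=\sum_{n\ge1}\frac1{n^2}\,\varrho\Big(\frac\kappa n\Big)\,r_+\Big(\frac\kappa n\Big)^n,
\label{sigma}
\end{equation}
where terms with $\kappa/n\le\eta_1$ are absent. Equation (\ref{mu}) says that $\sigma=\tilde\sigma$ almost everywhere. The terms $n\ge2$ describe repeated reflections. To separate them from the first term we look at the bottom of the spectrum.

If $\eta_1>0$, then $\sigma=0$ below $\eta_1$, and $\sigma=\varrho\,r_+\ne0$ almost everywhere on $(\eta_1,2\eta_1)$. If $\eta_1=0$, then $\varrho=1/2\pi$ near zero. Since $m_+(0)>0$, for small $k$ we can write $r_+=e^{-2kh(k)}$, where $h(k)=k^{-1}\operatorname{artanh}(k/m_+(k))$ is real and analytic at $0$. For small $\kappa$ this gives
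\begin{equation}
\sigma(\kappa)=\frac1{2\pi}\sum_{n\ge1}\frac{e^{-2\kappa h(\kappa/n)}}{n^2}>0 .
\label{sigma0}
\end{equation}
In both cases $\eta_1$ is the lowest point of the support of $\mu_+$, and therefore $\eta_1=\tilde\eta_1$.

Suppose this common value is positive. Both lowest eigenvalues are simple, so $\varrho=\tilde\varrho>0$ just above $\eta_1$, and thus $r_+=\tilde r_+$ there. Suppose instead that it is zero. If $h-\tilde h$ did not vanish identically near $0$, it would have a fixed strict sign on some interval $(0,k')$. For small $\kappa$, each term of (\ref{sigma0}) would then differ from its counterpart in the same direction, contradicting $\sigma=\tilde\sigma$. So in either case $r_+=\tilde r_+$ on an interval, and by analyticity on all of $(\eta_1,\infty)$. Now (\ref{r}) and (\ref{bm}) give $W=\tilde W$.

Next assume that the transverse spectra differ. Let $\eta_*>\eta_1$ be the smallest number that occurs in them with different multiplicities. Then $\varrho=\tilde\varrho$ below $\eta_*$, so for $\kappa<2\eta_*$ the terms $n\ge2$ in (\ref{sigma}) agree. This leaves $(\varrho-\tilde\varrho)\,r_+=0$ almost everywhere on $(\eta_*,2\eta_*)$. But just above $\eta_*$ the difference $\varrho-\tilde\varrho$ is a nonzero multiple of $k(k^2-\eta_*^2)^{-1/2}$, and the zeros of $r_+$ are isolated. This is a contradiction, so the spectra coincide.

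Conversely, $W$ determines the decaying solutions $\psi_\pm$ and hence $r_\pm$, and the transverse spectrum determines $\rho$. By (\ref{split}) these data determine the force. We have proved the main result.

\medskip\noindent{\bf Result 4.} {\it Let two configurations satisfy {\rm(N)}, as they do if $V,\tilde V\ge0$. At zero temperature, (\ref{data}) holds if and only if $W=\tilde W$ and the transverse spectra coincide, with multiplicities. The forces then agree for all displacements at which both are defined.}
\medskip

If $L$ is known, restricting $W$ to $[0,L]$ gives the profile and the location of the piston. If it is not, then $L$ and $\tilde L$ are integer multiples of the least period of $W$. The only ambiguity is therefore that $n$ rigidly joined copies of a piston, at spacing $L$ in a cavity of length $nL$, feel the same total force as a single copy in a cavity of length $L$. By Weyl's law, the force also determines the dimension and the volume of $\N$.

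It remains to treat discrete $\rho$. This covers positive temperature, and also the determinant (\ref{det}), for which $\rho$ has a unit mass at each $\eta_\ell$ and $-\partial_a\ln\det$ replaces $F$. We now assume that $\rho$ is the same for both configurations. Let $k_1<k_2<\cdots$ be its positive atoms and $\rho_j$ their masses. From (\ref{lap}),
\[
\mu_+(\{k_j\})=2k_j\rho_j\,r_+(k_j)+\sum_{n\ge2}\ \sum_{i:\,nk_i=k_j}2k_i\rho_i\,r_+(k_i)^n .
\]
The double sum involves only $i<j$. So (\ref{mu}) and induction give $m_+(k_j)=\tilde m_+(k_j)$ for all $j$.

Moreover, $\sum_j1/k_j=\infty$. At positive temperature this is clear from the atoms with $\ell=1$. For the determinant with $D\ge2$, take a cutoff function $\chi$ in the interior of $\N$ and a smooth $\varphi$ with $|\nabla\varphi|=1$ on its support. Then $\|(-\Delta_\N-t^2)\chi e^{it\varphi}\|=O(t)$, so every large $t$ lies within a bounded distance of some $\eta_\ell$, and the sum diverges.

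The function $m_+-\tilde m_+$ is bounded and holomorphic on a right half-plane, and its zeros $k_j$ violate the Blaschke condition. It therefore vanishes, and (\ref{bm}) applies.

\medskip\noindent{\bf Result 5.} {\it Among configurations satisfying {\rm(N)} with a given transverse spectrum, $W$ is determined by the force near $a_0$ at any one known temperature. If $D\ge2$, it is also determined by the ratio $\det(a)/\det(a_0)$ for $a$ near $a_0$.}

\section{Conclusions and outlook}
\label{sec:7}
We have extended the force formula of \cite{fkm} from smooth potentials to finite measures and, under condition (N), split it into one contribution from each plate. The direction of the force, previously found numerically for individual smooth profiles, now follows for all even barriers and for even wells up to a sharp thickness. The splitting also allows the formula to be inverted. At zero temperature, the force near a single position carries exactly the same information as the periodic extension of the potential together with the spectrum of the cross section and extra dimensions.

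Three limitations should be noted. First, our uniqueness proof uses (N) to expand (\ref{split}) in a geometric series. We do not know whether admissibility alone suffices, and wells with $\eta_1=0$ are in particular not covered by Results 4 and 5. Second, at positive temperature we have assumed the transverse spectrum to be known. Third, the recovery relies on analytic continuation of exact data, and we make no claim of stability under measurement errors. Beyond these questions, it would be natural to study potentials that depend on the frequency or on the transverse coordinates.

\begin{thebibliography}{99}
\bibitem{cav} R.~M. Cavalcanti, Casimir force on a piston, Phys. Rev. D {\bf 69}, 065015 (2004).
\bibitem{hjks} M.~P. Hertzberg, R.~L. Jaffe, M. Kardar and A. Scardicchio, Attractive Casimir forces in a closed geometry, Phys. Rev. Lett. {\bf 95}, 250402 (2005).
\bibitem{kf} K. Kirsten and S.~A. Fulling, Kaluza-Klein models as pistons, Phys. Rev. D {\bf 79}, 065019 (2009).
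\bibitem{fkm} G. Fucci, K. Kirsten and P. Morales, Pistons modeled by potentials, arXiv:1106.0731.
\bibitem{mk} P. Morales and K. Kirsten, Semitransparent pistons, arXiv:1005.2172.
\bibitem{bfkm} M. Beauregard, G. Fucci, K. Kirsten and P. Morales, Casimir effect in the presence of external fields, arXiv:1211.2225.
\bibitem{kk} O. Kenneth and I. Klich, Opposites attract: a theorem about the Casimir force, Phys. Rev. Lett. {\bf 97}, 160401 (2006).
\bibitem{bachas} C.~P. Bachas, Comment on the sign of the Casimir force, J. Phys. A {\bf 40}, 9089 (2007).
\bibitem{rke} S.~J. Rahi, M. Kardar and T. Emig, Constraints on stable equilibria with fluctuation-induced forces, arXiv:0911.5364.
\bibitem{if} H. Iizuka and S. Fan, Machine-learning-assisted material and geometry characterization from Casimir force measurement, arXiv:2604.15763.
\bibitem{sm} C.~F. Shelden and J.~N. Munday, Casimir-force spectroscopy of broadband optical response, arXiv:2601.10118.
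\bibitem{mw} W. Magnus and S. Winkler, {\it Hill's Equation} (Interscience, New York, 1966).
\bibitem{trub} E. Trubowitz, The inverse problem for periodic potentials, Comm. Pure Appl. Math. {\bf 30}, 321 (1977).
\bibitem{hsw} F. Hanisch, A. Strohmaier and A. Waters, A relative trace formula for obstacle scattering, arXiv:2002.07291.
\bibitem{br} A. Ben Amor and C. Remling, Direct and inverse spectral theory of one-dimensional Schr\"odinger operators with measures, Integral Equations Operator Theory {\bf 52}, 395 (2005).
\bibitem{km} K. Kirsten and A.~J. McKane, Functional determinants by contour integration methods, Ann. Phys. {\bf 308}, 502 (2003).
\bibitem{tomas} M.~S. Toma\v s, Casimir force in absorbing multilayers, arXiv:quant-ph/0207106.
\bibitem{eb} S.~A. Ellingsen and I. Brevik, Casimir force on real materials: the slab and cavity geometry, arXiv:quant-ph/0611030.
\bibitem{ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Commun. Math. Phys. {\bf 218}, 131 (2001).
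\end{thebibliography}

\end{document}
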